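\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Rd}{\mathcal{R}_d}
\newcommand{\Rm}{\mathcal{R}_m}
\newcommand{\OS}{\mathcal{OS}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{property}{Property}

\begin{document}
\title{Sharp relative errors of corrected phase-type approximations\\ over the whole stability region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Corrected phase-type approximations estimate the ruin probability of a risk model in which a fraction $\epsilon$ of the claims is heavy-tailed. For subexponential tails, small $\epsilon$ and a fixed arrival rate, the corrected discard approximation is known to have relative error $O(\epsilon)$, uniformly in the initial capital. We give explicit upper and lower bounds for this error that need none of these assumptions. They show that the error is $O(\epsilon)$ if and only if the integrated tail is O-subexponential, and they identify the loads $\rho$ at which the approximation breaks down. We then remove this breakdown by matching moments in the base model. For lognormal and Weibull claims, and for Pareto claims with a finite third moment, the resulting approximation has relative error at most $K\epsilon(1-\rho)$ for every initial capital, every $\epsilon\le1$ and every $\rho<1$. The exponents of $\epsilon$ and $1-\rho$ in this result cannot be raised.
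\end{abstract}

\section{Introduction}
Ruin probabilities of practical interest are small, so an approximation should be judged by its relative error. With heavy-tailed claims, this error is hard to control for all values of the initial capital at once. Vatamidou, Adan, Vlasiou and Zwart \cite{VAVZ} addressed the problem for claims that are heavy-tailed with probability $\epsilon$ and phase-type otherwise. They expanded the ruin probability around a phase-type base model and kept two terms. The base model either drops the heavy-tailed claims or turns them into ordinary ones, which gives the {\it corrected discard} and the {\it corrected replace} approximation, respectively.

The main theorem of that paper \cite[Theorem~8]{VAVZ} bounds the relative error of the corrected discard approximation by a quantity of order $\epsilon$, uniformly in the initial capital. It assumes a subexponential integrated tail, it holds for $\epsilon$ below an unspecified threshold, and its constant depends on the arrival rate. The method has since been applied to Markovian environments \cite{VAVZ2}, Gerber--Shiu functions \cite{GA,PV} and simulation \cite{ABV}. To our knowledge, the uniform bound itself has not been sharpened.

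Two other lines of work are close to ours. The accuracy of the subexponential asymptotic formula at a fixed load is studied in \cite{Korshunov,Richards}; see also \cite{Kalashnikov}. Approximations that hold for all initial capitals as the load $\rho$ tends to one are derived in \cite{OBG} for regularly varying claims, and in \cite{BL,DK,OG} for classes that include lognormal and Weibull claims. The latter results state that the relative error tends to zero, without a rate.

In this paper, we first determine the uniform relative error of the corrected discard approximation. For all claim distributions and all stable parameters, it is given, up to a factor two, by the first omitted term of the expansion, and the factor tends to one when the error is small. The proof is short. One positive operator maps each term of the series to the next, so a bound for one term passes to all later ones. As a consequence, we obtain necessary and sufficient conditions for the conclusion of \cite[Theorem~8]{VAVZ}. We also find the order of the error as a function of both $\epsilon$ and $\rho$. For each fixed $\epsilon$, the approximation fails as $\rho\uparrow1$.

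This raises the question whether any approximation of the same form is accurate on the whole stability region. We show that one is. It suffices to replace the heavy-tailed claims by phase-type claims with the same first few moments, and to add the usual correction. Moment matching is a classical device in ruin theory \cite{DeVylder}, and the form of the correction is that of \cite{VAVZ}. What is new is the error bound $K\epsilon(1-\rho)$. It allows $\epsilon=1$, so it also gives a uniform approximation with relative error $O(1-\rho)$ for the waiting time tail of the ordinary heavy-tailed M/G/1 queue. We prove that both exponents are optimal and that moment assumptions cannot be avoided.

Section~\ref{S.model} describes the model and the distribution classes that we use. Section~\ref{S.discard} treats the corrected discard approximation, and Section~\ref{S.matched} the moment-matched one. Section~\ref{S.examples} contains examples. The proofs are collected in the Appendix.

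\section{The model and its series expansion}\label{S.model}
Consider the Cram\'er--Lundberg model with unit premium rate and arrival rate $\lambda>0$. A claim is distributed as $C$ with probability $\epsilon\in(0,1]$ and as $B$ otherwise. Here $B$ is phase-type, while $C$ has a finite mean and is heavy-tailed, that is, $\E e^{\tau C}=\infty$ for all $\tau>0$. For a claim size $X$, the variable $X^e$ has density $\pr(X>x)/\E X$ and distribution $F_X$. We abbreviate $F=F_C$ and set
\[
a=(1-\epsilon)\lambda\E B,\qquad b=\epsilon\lambda\E C,\qquad \rho=a+b,\qquad p=\frac{b}{1-a}.
\]
The pair $(\epsilon,\lambda)$ is {\it stable} if $\rho<1$, or equivalently $b<1-a$. We consider only stable pairs, and $\psi(u)$ denotes the ruin probability with initial capital $u\ge0$.

For a measure $\mu$ on $[0,\infty)$ we write $\ov\mu(u)=\mu(u,\infty)$ and $f*\mu(u)=\int_{[0,u]}f(u-y)\mu(dy)$. A hat denotes a Laplace transform. The letter $K$ denotes finite positive constants that may change from line to line, and $f\asymp g$ means $f/K\le g\le Kf$.

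Discarding the heavy-tailed claims leaves a phase-type model with load $a$. The maximum of its claim surplus process has distribution $W=(1-a)\sum_{n\ge0}a^nF_B^{*n}$. Let $M_0,Y_1,Y_2,\dots$ be independent, where $M_0$ has distribution $W$ and each $Y_i$ has distribution $G=W*F$. Put
\[
L_n(u)=\pr(M_0+Y_1+\dots+Y_n>u),\qquad t_0=L_0,\qquad t_n=p^n(L_n-L_{n-1})\ge0 .
\]
The discard expansion \cite[Theorem~1]{VAVZ} reads
\begin{equation}\label{e.series}
\psi=\sum_{n\ge0}t_n=(1-p)\sum_{n\ge0}p^nL_n .
\end{equation}

We use two standard facts.

\begin{property}\label{p.lundberg}
If $a>0$ and $\gamma$ is the adjustment coefficient of the discard model, then $\ell e^{-\gamma u}\le L_0(u)\le e^{-\gamma u}$ for $u\ge0$. For $a\ge a_0>0$, the constant $\ell\in(0,1]$ can be chosen to depend only on $B$ and $a_0$.
\end{property}

Indeed, $e^{-\gamma u}/L_0(u)$ is the exponential moment of order $\gamma$ of the deficit given ruin. This deficit is phase-type with the same phase generator as $B$, and $\gamma$ decreases in $a$; see \cite{AA}.

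\begin{property}\label{p.nwu}
For all $x,y\ge0$, we have $\psi(x+y)\ge\psi(x)\psi(y)$.
\end{property}

This follows from the strong Markov property at the first passage above $x$; see also \cite{Brown}.

Recall that $F$ is subexponential, written $F\in\mathcal S$, if $\ov{F*F}(u)\sim2\ov F(u)$. The following larger class was studied in \cite{Kluppelberg,SW}.

\begin{definition}
A distribution $F$ with unbounded support is O-subexponential, written $F\in\OS$, if $\ov{F*F}\le K\ov F$.
\end{definition}

For results on the dependence on the load, we use a regularity condition of the type found in \cite{DK,Rozovskii}.

\begin{definition}\label{d.A}
Let $r\ge0$ and $0<\beta<1$. We write $F\in\mathcal A(r,\beta)$ if
\[
\ov F(x)\asymp w(x):=(1+x)^{-r}e^{-Q(x)},\qquad x\ge0,
\]
where $Q\ge1$ is nondecreasing and $Q(x)/x^\beta$ is nonincreasing on $(0,\infty)$.
\end{definition}

Regularly varying, lognormal and Weibull tails satisfy this condition; see Section~\ref{S.examples}.

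\section{Relative error of the corrected discard approximation}\label{S.discard}
Let $\psi_k=t_0+\dots+t_k$. The corrected discard approximation is $\tilde\psi_d=\psi_1=(1-p)L_0+pL_1$. We set
\[
R_d(u)=1-\frac{\tilde\psi_d(u)}{\psi(u)},\qquad \Rd=\sup_{u\ge0}R_d(u),\qquad H(u)=\frac{L_2(u)}{L_1(u)}-1 .
\]
In this notation, \cite[Theorem~8]{VAVZ} states that $R_d(u)\le pH(u)+K\epsilon^2$ when $F\in\mathcal S$, $\lambda$ is fixed and $\epsilon$ is small enough.

\subsection{Error bounds}
For $0\le x\le\infty$, define
\[
H^*(x)=\sup_{0\le u\le x}H(u),\qquad \sigma_k(x)=\sup_{0\le u\le x}\frac{t_{k+1}(u)}{\psi_k(u)},\qquad \sigma=\sigma_1(\infty).
\]
Thus $\sigma_k$ compares the first omitted term with the approximation. It does not involve the unknown $\psi$.

\begin{theorem}\label{t.bounds}
The following bounds hold for every stable pair $(\epsilon,\lambda)$.
\begin{enumerate}
\item[(a)] For all $k\ge1$ and $0\le x\le\infty$,
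\[
\frac{\sigma_k(x)}{1+\sigma_k(x)}\ \le\ \sup_{0\le u\le x}\Big(1-\frac{\psi_k(u)}{\psi(u)}\Big)\ \le\ (k+1)\,\sigma_k(x),
\]
where the left side is $1$ if $\sigma_k(x)=\infty$. In particular, $\sigma/(1+\sigma)\le\Rd\le2\sigma$.
\item[(b)] For all $u\ge0$, we have $R_d(u)\le p(1+p)H^*(u)$ and
\[
R_d(u)\le pH(u)+p^2H^*(u)\big(1+2H^*(u)\big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
When $F\in\mathcal S$ and $\lambda\E B<1$ is fixed, $H$ is bounded uniformly in $u$ and $\epsilon$. Hence part (b) contains \cite[Theorem~8]{VAVZ}, with an explicit constant and no threshold on $\epsilon$. The proof of Theorem~\ref{t.bounds} does not use that $B$ is phase-type or that $C$ is heavy-tailed.
\end{remark}

\subsection{The role of the tail}
The next theorem identifies the tails for which the approximation works.

\begin{theorem}\label{t.class}
For every stable pair, $\Rd\ge p$. Moreover:
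\begin{enumerate}
\item[(a)] If $F\notin\OS$, then $\Rd=1$ for every stable pair.
\item[(b)] Let $F\in\OS$ and fix $\lambda<1/\E B$. If $H_0$ denotes the function $H$ at $\epsilon=0$, then
\[
\lim_{\epsilon\downarrow0}\frac{\Rd}{p}=c:=\limsup_{u\to\infty}H_0(u)\in[1,\infty).
\]
\item[(c)] In part (b), $c=1$ if and only if $F\in\mathcal S$.
\end{enumerate}
\end{theorem}

So no intermediate rates occur: the uniform relative error is either of exact order $\epsilon$ or identically one. Subexponentiality is equivalent to the error attaining its lower bound $p$ asymptotically.

\subsection{The role of the load}
The factor two in Theorem~\ref{t.bounds} disappears when the error is small, even in heavy traffic.

\begin{theorem}\label{t.exact}
For every stable pair with $a>0$, and with $\ell$ as in Property~\ref{p.lundberg},
\[
\frac{\sigma}{1+\sigma}\le\Rd\le\sigma+\frac8\ell\,\sigma^{3/2}.
\]
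\end{theorem}

These bounds are uniform over all heavy-tailed $C$. For regular tails, the order of the error can be made explicit.

\begin{theorem}\label{t.region}
Let $F\in\mathcal A(0,\beta)$, and let $x_*$ be the solution of $Q(x_*)=(1-a)x_*$. Then
\[
\Rd\asymp\min\big\{1,\ p+(bx_*)^2\big\}
\]
over all stable pairs, with constants that do not depend on $\epsilon$ or $\lambda$.
\end{theorem}

\begin{remark}\label{r.criterion}
Since $p\le bx_*$, we have $\Rd\to0$ along a sequence of stable pairs if and only if $bx_*\to0$. In this criterion, $1-a$ may be replaced by $1-\rho=(1-p)(1-a)$, because either version forces $p\to0$. The level $x_*$ is of the order of the transition point between heavy traffic and heavy tails in \cite{DK,OBG}.
\end{remark}

\section{The corrected matched approximation}\label{S.matched}
By Theorem~\ref{t.class}, $\Rd\ge b/(b+1-\rho)$, which tends to one as $\rho\uparrow1$ with $\epsilon$ fixed. The cause is that the base model has the wrong load. We therefore replace each heavy-tailed claim by a phase-type claim $D$ with the same mean.

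\begin{definition}
Let $D$ be phase-type with $\E D=\E C$. Let $M^\circ_0,M^\circ_1$ be copies of the maximal claim surplus in the model where $C$ is replaced by $D$. The corrected matched approximation is
\[
\tilde\psi_m(u)=\pr(M_0^\circ>u)+\frac{b}{1-\rho}\Big(\pr(M^\circ_0+M^\circ_1+C^e>u)-\pr(M^\circ_0+M^\circ_1+D^e>u)\Big),
\]
where all summands are independent. Its uniform relative error is $\Rm=\sup_{u\ge0}|1-\tilde\psi_m(u)/\psi(u)|$.
\end{definition}

As with $\tilde\psi_d$, the only ingredient that is not phase-type is one convolution with $F$. If $\E B=\E C$ and $D=B$, this is the corrected replace approximation of \cite{VAVZ}. We choose $D$ to match further moments of $C$. The choice does not depend on $\epsilon$, $\lambda$ or $u$.

\subsection{Relative error}

\begin{theorem}\label{t.matched}
Let $F\in\mathcal A(r,\beta)$, where $r$ is not an integer and $r(1-\beta)\ge1$. Let $\E D^j=\E C^j$ for $1\le j\le\lceil r\rceil$. Then there is a constant $K$ such that, for every stable pair $(\epsilon,\lambda)$,
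\[
\Rm\le K\epsilon\,(1-\rho)^{\kappa},\qquad \kappa=\min\Big\{1,\ r-\frac1{1-\beta}\Big\}.
\]
In particular, $\Rm\le K\epsilon(1-\rho)$ if $r\ge1+1/(1-\beta)$.
\end{theorem}

\begin{remark}
The required moments of $C$ are finite, and a finite mixture of Erlang distributions can match them; compare \cite{JT}. To see this, note that the moment vectors of such mixtures form a convex set whose closure contains the curve $\{(x,\dots,x^{\lceil r\rceil}):x\ge0\}$. As $C$ has infinite support, its moment vector is interior to the closed convex hull of this curve. It therefore belongs to the convex set itself.
\end{remark}

\subsection{Optimality}
Parts (a) and (b) below show that neither exponent in $\epsilon(1-\rho)$ can be raised. Parts (c) and (d) show what is lost when $C$ has fewer moments.

\begin{theorem}\label{t.optimal}
Let $D$ be any phase-type variable with $\E D=\E C$.
\begin{enumerate}
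\item[(a)] There is a constant $K$ such that $\Rm\ge b^2(1-\rho)/K$ for all stable pairs.
\item[(b)] Suppose that all moments of $C$ are finite, and fix $\lambda<1/\E B$. Then there is no $\eta>0$ for which $\Rm=O(\epsilon^{1+\eta})$ as $\epsilon\downarrow0$.
\item[(c)] Fix $\epsilon$ and let $\rho\uparrow1$. If $\E D^2\ne\E C^2$, then $\liminf\Rm>0$. If $\E C^2=\infty$, then $\Rm\to\infty$.
\item[(d)] Fix $\epsilon$ and let $\rho\uparrow1$. If $\ov F$ is regularly varying with index $-\alpha$, where $1<\alpha<2$ and $\alpha\ne3/2$, and if $\E D^2=\E C^2$, then $\Rm=(1-\rho)^{\alpha-1+o(1)}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Unlike Theorems~\ref{t.bounds}--\ref{t.exact}, Theorems~\ref{t.region} and \ref{t.matched} do not cover nearly exponential tails such as $e^{-x/\log x}$, and we have not computed their constants. For $\alpha=3/2$ in part (d), we prove only the upper bound.
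\end{remark}

\section{Examples}\label{S.examples}
\subsection{Standard heavy tails}
Put $q(x)=-\log\ov F(x)-r\log x$. If $q(x)\ge1$ and $0\le xq'(x)\le\beta q(x)$ for $x\ge x'$, then Definition~\ref{d.A} holds with $Q(x)=q(\max\{x,x'\})$. This covers three families.
\begin{itemize}
\item If $\ov F$ is regularly varying with index $-\alpha<0$, then $xq'(x)\to\alpha-r$ by the monotone density theorem. Any $r<\alpha$ and any $\beta$ are allowed. A Pareto claim with shape $\alpha+1$ is of this kind.
\item If $C$ is lognormal, then $xq'(x)\asymp\log x$ and $q(x)\asymp\log^2x$ for large $x$. Any $r$ and $\beta$ are allowed.
\item If $C$ is Weibull with shape $\xi<1$, then $xq'(x)/q(x)\to\xi$. Any $r$ and any $\beta>\xi$ are allowed.
\end{itemize}
Table~\ref{table} lists what Remark~\ref{r.criterion} and Theorem~\ref{t.matched} give for these families.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
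\begin{tabular}{|l|c|c|c|}\hline
claim size $C$ & $\Rd\to0$ if and only if & moments matched & bound on $\Rm$\\ \hline
regularly varying, $1<\alpha\le2$ & $\epsilon=o\big(g/\log(1/g)\big)$ & 2 & $K\epsilon g^{\kappa}$, any $\kappa<\alpha-1$\\
regularly varying, $\alpha>2$ & $\epsilon=o\big(g/\log(1/g)\big)$ & 3 & $K\epsilon g$\\
lognormal & $\epsilon=o\big(g/\log^2(1/g)\big)$ & 3 & $K\epsilon g$\\
Weibull, shape $\xi$ & $\epsilon=o\big(g^{1/(1-\xi)}\big)$ & $\lfloor1/(1-\xi)\rfloor+2$ & $K\epsilon g$\\ \hline
\end{tabular}
\caption{The two approximations in terms of $g=1-\rho$. The second column refers to $g\to0$. The last column holds for all stable pairs.}\label{table}
\end{table}

\subsection{Tails that are not subexponential}
All cases of Theorem~\ref{t.class} occur. We use a construction with sparse atoms, in the spirit of the known examples of O-subexponential distributions \cite{LW}. Let $x_1=4$ and $x_{n+1}=x_n^\nu$, and let $\pr(C=x_n)$ be proportional to $x_n^{-3}$. Then $\E C^2<\infty$, and
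\[
\ov F(x)\asymp(x_n-x)x_n^{-3}+x_{n+1}^{-2},\qquad x_{n-1}\le x\le x_n .
\]

For $\nu=3/2$, this gives $\ov F(x-y)\le K(1+y)\ov F(x)$ for $0\le y\le x/2$. Since
\begin{equation}\label{e.half}
\ov{F*F}(x)=2\int_0^{x/2}\ov F(x-y)F(dy)+\ov F(x/2)^2
\end{equation}
and $F$ has a finite mean, $F\in\OS$. However, $\ov F(x_n-1)/\ov F(x_n)\to2$, so $F\notin\mathcal S$. The error is of order $\epsilon$, with $c>1$.

For $\nu=2$, the ratio $\ov F(x_n-1)/\ov F(x_n)$ is unbounded, so $F\notin\OS$. Here $\Rd=1$ however small $\epsilon$ is.

\section*{Appendix}
We often use the following observation. If two distributions satisfy $\ov{X_1}\le K\ov{X_2}$ with $K\ge1$, then $\ov{X_1*X_3}\le K\ov{X_2*X_3}$ for every distribution $X_3$.

\begin{proof}[Proof of Theorem~\ref{t.bounds}]
Let $Tf=p\,f*G$. If $f_1\le f_2$ on $[0,x]$, then $Tf_1\le Tf_2$ on $[0,x]$. Conditioning on the last summand gives $L_{n+1}=\ov G+L_n*G$. Hence
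\[
t_{n+1}=Tt_n\quad(n\ge1),\qquad t_1=Tt_0+p(\ov G-L_0)\ge Tt_0,
\]
where we used $\ov G\ge\ov W$. Thus $T^jt_n\le t_{n+j}$ for all $j,n\ge0$, with equality if $n\ge1$.

(a) The lower bound follows from $\psi\ge\psi_k+t_{k+1}$. For the upper bound, assume $\sigma_k(x)<\infty$ and apply $T^j$ to $t_{k+1}\le\sigma_k(x)(t_0+\dots+t_k)$. This gives
\[
t_{k+1+j}\le\sigma_k(x)(t_j+\dots+t_{k+j})\qquad\text{on }[0,x].
\]
Summing over $j\ge0$ yields $\psi-\psi_k\le(k+1)\sigma_k(x)\psi$.

(b) Since $pL_1=t_1+pt_0$, we have $t_2=p^2HL_1\le pH^*(u)(t_1+pt_0)$ on $[0,u]$. Applying $T^j$ gives
\[
t_{2+j}(u)\le pH^*(u)\big(t_{1+j}(u)+pt_j(u)\big).
\]
Summing over $j\ge0$ proves the first bound. Summing over $j\ge1$ gives
\begin{equation}\label{e.twostep}
R_d(u)\le\frac{t_2(u)}{\psi(u)}+pH^*(u)\big(R_d(u)+p\big).
\end{equation}
Here $t_2/\psi\le pH$ because $\psi\ge pL_1$, and $R_d\le2pH^*$ by the first bound. The second bound follows.
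\end{proof}

The first part of the next lemma is well known; compare \cite{SW}.

\begin{lemma}\label{l.OS}
Let $X\in\OS$ be a heavy-tailed distribution on $[0,\infty)$. For every $\tau>0$ there is $K_\tau$ such that
\[
\ov X(y)\ge e^{-\tau y}/K_\tau\quad\text{and}\quad\ov X(u-y)\le K_\tau e^{\tau y}\ov X(u),\qquad u,y\ge0 .
\]
If in addition $X=F*Z$, where $Z$ is a distribution on $[0,\infty)$ with an exponential moment, then for every $\eta>0$ there is $A$ such that $(1-\eta)\ov X(u+A)\le\ov F(u)\le\ov X(u)$ for all $u\ge0$.
\end{lemma}

\begin{proof}
We have $\ov X(x)\ov X(y)\le\ov{X*X}(x+y)\le K\ov X(x+y)$. Because $X$ is heavy-tailed, some $x>0$ satisfies $\ov X(x)\ge Ke^{-\tau x}$. By induction, $\ov X(nx)\ge e^{-\tau nx}$ for $n\ge1$. The first inequality follows by monotonicity, and the second from $\ov X(u-y)\le K\ov X(u)/\ov X(y)$. Finally,
\[
\ov X(u+A)\le\ov F(u)+\int_{(A,\infty)}\ov X(u+A-y)Z(dy)\le\ov F(u)+K_\tau\ov X(u+A)\int_{(A,\infty)}e^{\tau y}Z(dy),
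\]
and the last integral tends to zero as $A\to\infty$ if $\tau$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.class}]
(a) Suppose that $\Rd<1$ for some stable pair. Then $\sigma<\infty$ by Theorem~\ref{t.bounds}, and $p^2(L_2-L_1)\le\sigma\tilde\psi_d\le\sigma L_1$. Thus $L_2\le KL_1$, and hence $L_3\le KL_1$. The distribution $X=F*W*W$ has tail $L_1$, and $\ov{X*X}\le L_3$, so $X\in\OS$. Lemma~\ref{l.OS} gives $\ov X\le K\ov F$. Therefore $\ov{F*F}\le\ov{X*X}\le K\ov F$.

Next we prove $\Rd\ge p$. By (a), we may assume $F\in\OS$. Lemma~\ref{l.OS} then gives
\begin{equation}\label{e.negligible}
L_0(u-A)=o(L_1(u)),\qquad u\to\infty,
\end{equation}
for each fixed $A$. Bonferroni's inequality for the events $\{M_0+Y_i>u\}$ yields
\[
L_n(u)\ge nL_1(u)-\binom n2\E\big[\ov G(u-M_0)^2\big]\ge nL_1(u)-\binom n2\big(\ov G(A)L_1(u)+L_0(u-A)\big).
\]
So $\liminf_u L_n/L_1\ge n$. By \eqref{e.series} and Fatou's lemma, $\liminf_u\psi/L_1\ge p/(1-p)$. As $\tilde\psi_d/L_1\to p$, we get $\liminf_uR_d(u)\ge p$.

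(b) We show the dependence on $\epsilon$ by a subscript. Choose $\tau>0$ with $\lambda\E B\int e^{\tau y}F_B(dy)<1$. Dominated convergence in the series for $W_\epsilon$ gives $\int e^{\tau y}|W_\epsilon-W_0|(dy)\to0$, and the same holds for convolution powers. By Lemma~\ref{l.OS} and $\ov{F*F}\le K\ov F$, it follows for $n=1,2$ that
\[
\ov F\le L_{n,\epsilon}\le K\ov F,\qquad \sup_u|L_{n,\epsilon}(u)-L_{n,0}(u)|/\ov F(u)\to0 .
\]
So $H_0$ is bounded and $H_\epsilon\to H_0$ uniformly.

Fix $A$. For $u\le A$ we have $R_d(u)\le p^2/L_0(A)=O(p^2)$. For $u>A$, Theorem~\ref{t.bounds}(b) gives $R_d(u)\le pH_0(u)+o(p)$ uniformly. Letting $A\to\infty$ shows $\limsup\Rd/p\le c$. Conversely, \eqref{e.negligible} gives
\[
\sigma\ge\limsup_u t_2/\tilde\psi_d=p\limsup_uH_\epsilon=p(c+o(1)),
\]
so $\liminf\Rd/p\ge c$ by Theorem~\ref{t.bounds}(a). Finally, $c\ge1$ because $\Rd\ge p$.

(c) Here all quantities are taken at $\epsilon=0$, where \eqref{e.negligible} still holds. If $F\in\mathcal S$, then $L_n\sim n\ov F$ and $c=1$. Now let $c=1$, so that $\limsup_u L_2/L_1=2$, and take $A$ large. The two events $\{Y_i\le A,\ M_0+Y_1+Y_2>u\}$, $i=1,2$, occur together with probability at most $L_0(u-2A)$. Each has probability
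\[
\int_{[0,A]}L_1(u-y)G(dy)\ge G(A)L_1(u)+\big(G(A)-G(1)\big)\big(L_1(u-1)-L_1(u)\big).
\]
Their union has probability at most $L_2(u)$. Hence
\[
\limsup_{u\to\infty}\frac{L_1(u-1)}{L_1(u)}-1\le\frac{\ov G(A)}{G(A)-G(1)}.
\]
Letting $A\to\infty$ gives $L_1(u-1)\sim L_1(u)$. Since $L_1\asymp\ov F$, the distribution $F*W*W$ belongs to $\OS$, and the last part of Lemma~\ref{l.OS} now gives $\ov F\sim L_1$. So $\limsup\ov{F*F}/\ov F\le\limsup L_2/L_1=2$. As $\ov{F*F}\ge2\ov F-\ov F^{\,2}$, we conclude that $F\in\mathcal S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.exact}]
Only the upper bound for $\sigma\le1$ needs proof. Fix $u$ and put $m=\E e^{\gamma\min\{Y_1,u\}}$. Condition on the $Y_i$ and use Property~\ref{p.lundberg}, together with the subadditivity of $y\mapsto\min\{y,u\}$. This gives $L_1(u)\ge\ell me^{-\gamma u}$ and $L_2(u)\le m^2e^{-\gamma u}$. Thus $L_0L_2\le L_1^2/\ell^2$.

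Let $y=pH(u)$. Then $y\le pL_2/L_1$. Also, $t_2\le\sigma(L_0+pL_1)$ gives $y-\sigma\le\sigma L_0/(pL_1)$. Consequently $y(y-\sigma)\le\sigma/\ell^2$, and so $y\le\sigma+\sqrt\sigma/\ell\le2\sqrt\sigma/\ell$. We insert this in \eqref{e.twostep} and use $p\le\Rd\le2\sigma$ to find $\Rd\le\sigma+(2\sqrt\sigma/\ell)\cdot4\sigma$.
\end{proof}

The remaining proofs need a description of phase-type models that is uniform in the load. Let $I$ be the unit mass at zero.

\begin{lemma}\label{l.PH}
Let $\Gamma=\varrho((1-\theta)F_B+\theta F_D)$, where $0\le\theta\le1$ and $0\le\varrho<1$. There are $\rho_0\in(0,1)$, $\tau>0$ and $K$, depending only on $B$ and $D$, such that
\[
\sum_{n\ge0}\Gamma^{*n}(dx)=I(dx)+\big(v(x)+c_0e^{-\gamma x}\big)dx,\qquad |v(x)|\le Ke^{-\tau x}.
\]
If $\varrho\le\rho_0$, then $c_0=0$. If $\varrho>\rho_0$, then $0<c_0\le K$, and $\gamma\in(0,1]$ satisfies
\[
\int e^{\gamma x}\Gamma(dx)=1,\qquad\gamma\asymp1-\varrho,\qquad e^{\gamma x}\ov\Gamma(x)\le Ke^{-\tau x}.
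\]
\end{lemma}

\begin{proof}
The transforms $\hat F_B$ and $\hat F_D$ are rational and vanish at infinity. Let $N$ be a common real monic denominator with zeros in the open left half-plane. Then $1/(1-\hat\Gamma)=N/P$, where $P$ is monic, has the same degree as $N$, and depends continuously on $(\varrho,\theta)\in[0,1]^2$. For $\varrho=1$, the only zero of $P$ with nonnegative real part is a simple zero at the origin, because $\Gamma$ has a density and a positive mean.

By continuity of zeros and compactness, we can choose $\tau\in(0,1)$, a closed disc in $\{\operatorname{Re}s<-\tau\}$ and $\rho_0$ with the following properties. The densities of $F_B$ and $F_D$ are $O(e^{-2\tau x})$. For $\varrho\in[\rho_0,1]$, all zeros of $P$ but one are interior to the disc, and the remaining zero $-\gamma$ has $|\gamma|\le\tau/2$. This zero is real, and $1-\varrho=\int(e^{\gamma x}-1)\Gamma(dx)\asymp\gamma$. Partial fractions give the stated formula, with
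\[
c_0=\Big(\int xe^{\gamma x}\Gamma(dx)\Big)^{-1},\qquad v(x)=\frac1{2\pi i}\oint e^{sx}\frac{N(s)}{P(s)}\,ds .
\]
The contour is the boundary of the disc, on which $N/P$ is uniformly bounded by compactness.

For $\varrho\le\rho_0$, decrease $\tau$ so that $\int e^{\tau x}\Gamma(dx)\le(1+\rho_0)/2$. The density of $\Gamma^{*n}$ is then at most $Ke^{-\tau x}((1+\rho_0)/2)^{n-1}$, and we sum over $n\ge1$.
\end{proof}

We also record some properties of the function $Q$ in Definition~\ref{d.A}. It is continuous on $(0,\infty)$ and subadditive, and
\begin{equation}\label{e.Q}
Q(x)-Q(y)\le Q(y)\big((x/y)^\beta-1\big)\le\beta(x-y)Q(y)/y,\qquad0<y\le x .
\end{equation}
For $\gamma>0$, the equation $Q(x_0)=\gamma x_0$ has a unique solution, and $x_0\ge1/\gamma$. Since $Q(y)/y$ decreases,
\begin{equation}\label{e.x0}
Q(y)\ge\gamma y\quad(y\le x_0),\qquad Q(x)-Q(y)\le\beta\gamma(x-y)\quad(x_0\le y\le x).
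\end{equation}
In the next two proofs, constants do not depend on $\epsilon$, $\lambda$ or $u$.

\begin{proof}[Proof of Theorem~\ref{t.region}]
For $y\le x/2$, \eqref{e.Q} gives $Q(x)-Q(x-y)\le\beta Q(y)$, so $\ov F(x-y)\le K\ov F(x)\ov F(y)^{-\beta}$. Also $\int\ov F^{\,-\beta}dF=1/(1-\beta)$, and $\ov F(x/2)^2\le K\ov F(x)$ by subadditivity. Hence $F\in\OS$ by \eqref{e.half}.

Apply Lemma~\ref{l.PH} to $\Gamma=aF_B$. If $a\le\rho_0$, then $W$ has a uniformly bounded exponential moment, so $L_2\le K\ov F\le KL_1$ by Lemma~\ref{l.OS}. Thus $p\le\Rd\le Kp$. In this range $x_*\le K$, so $(bx_*)^2\le Kp$, and the claim follows.

Now let $a>\rho_0$. Then $\gamma\asymp1-a$ and $\ell\ge1/K$. Define $x_0$ as above and put $z=\gamma x_0\ge1$. Since $Q(x)/x^\beta$ is nonincreasing, $x_0\asymp x_*$, and so $pz\asymp bx_*$.

Let $E_n$ be Erlang with $n$ phases of rate $\gamma$. For $n=1,2$, Property~\ref{p.lundberg} and $F\in\OS$ show that $L_n(u)$ is at most $K$ times
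\[
\pr(E_{n+1}+C^e>u)=\pr(E_{n+1}>u)+\int_0^u\gamma\frac{(\gamma(u-y))^n}{n!}e^{-\gamma(u-y)}\ov F(y)\,dy .
\]
By \eqref{e.x0}, the range $y>x_0$ contributes at most $K\ov F(u)$. For the range $y\le x_0$, we use $Q(sx_0)\ge zs^\beta$ and $s^\beta-s\ge(1-\beta)s(1-s)$ for $0\le s\le1$. These give
\[
\gamma\int_0^{x_0}e^{\gamma y}\ov F(y)\,dy\le Kz\int_0^1e^{-(1-\beta)zs(1-s)}ds\le K .
\]
Therefore
\begin{equation}\label{e.Ln}
L_n(u)\le K\big((1+\gamma u)^ne^{-\gamma u}+\ov F(u)\big),\qquad n=1,2 .
\end{equation}

Put $y=\gamma\max\{u-x_0,0\}$. We have $\tilde\psi_d\ge\max\{L_0,p\ov F\}$. For $u\ge x_0$, \eqref{e.x0} gives $\ov F(u)\ge e^{-\gamma u+(1-\beta)y}/K$. So for all $u$,
\[
\frac{t_2(u)}{\tilde\psi_d(u)}\le Kp+\frac{Kp^2(z+y)^2}{\max\{1,pe^{(1-\beta)y}\}}\le K\big(p+(pz)^2\big).
\]
The upper bound now follows from $\Rd\le2\sigma$.

For the lower bound, take $u=x_0$. By \eqref{e.Ln}, $L_1(x_0)\le Kze^{-z}$, and so $\tilde\psi_d(x_0)\le K(1+pz)e^{-z}$. On the other hand, $L_2(x_0)\ge\ell^3\pr(E_3>x_0)\ge\ell^3z^2e^{-z}/2$. Hence there is a constant $z_0$ such that $z\ge z_0$ implies $\sigma\ge(pz)^2/(K(1+pz))$. Theorem~\ref{t.bounds}(a) then gives $\Rd\ge\min\{1,(pz)^2\}/K$. If $z<z_0$, then $(pz)^2\le Kp$. In both cases, the bound $\Rd\ge p$ completes the proof.
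\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.matched}]
{\it Step 1: the error formula.} Put $g=1-\rho$ and
\[
\Lambda=aF_B+bF,\qquad\Gamma=aF_B+bF_D,\qquad U=\sum_{n\ge0}\Lambda^{*n},\qquad U_0=\sum_{n\ge0}\Gamma^{*n}.
\]
Let $\Delta=F-F_D$, a signed measure of total mass zero with tail $d=\ov F-\ov{F_D}$. By the Pollaczek--Khinchine formula, $\psi$ is the tail of $gU$, and $M_0^\circ$ has distribution $gU_0$. Iterate the identity $U=U_0+bU_0*\Delta*U$ once, multiply by $g$ and take tails. This gives
\begin{equation}\label{e.error}
\psi-\tilde\psi_m=b^2g\,U*Z,\qquad Z=U_0*U_0*\Delta*d .
\end{equation}
This formula uses only $\E D=\E C$.

Let $w$ be as in Definition~\ref{d.A}, and note that $r>1$. Subadditivity of $Q$ gives
\begin{equation}\label{e.w}
w(y)w(x-y)\le2^r(1+y)^{-r}w(x)\quad(0\le y\le x/2),\qquad\text{so}\quad w*w\le Kw .
\end{equation}
There is $K_0\ge1$ with $w(x)\ge e^{-K_0x^\beta}$ for $x\ge1$, so exponentially decaying functions are $O(w)$. The density of $F$ is bounded and nonincreasing, so at $x\ge1$ it is at most $\ov F(x-1)\le Kw(x)$. Thus $d$, the density of $\Delta$, and the function $v$ of Lemma~\ref{l.PH} are all bounded in absolute value by $Kw$. Finally, the renewal equation for $\psi$ gives $\psi=U*\ov\Lambda$, and hence
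\begin{equation}\label{e.Uw}
b\,U*w\le K\psi .
\end{equation}

If $\rho\le\rho_0$, these bounds give $|Z|\le Kw$ and $\Rm\le Kbg$. This suffices, because stability bounds $\lambda$, so that $b\le K\epsilon$. From now on let $\rho>\rho_0$, and take $\gamma\asymp g$ from Lemma~\ref{l.PH}. Define $x_0$ by $Q(x_0)=\gamma x_0$, and set
\[
x_1=(2K_0/\gamma)^{1/(1-\beta)}\ge1/\gamma,\qquad J=1+\gamma^{r-1}x_1 .
\]
Then
\begin{equation}\label{e.J}
w(x)\ge e^{-\gamma x/2}\quad(x\ge x_1),\qquad\gamma^{r-2}\le J,\qquad\gamma J\le K\gamma^\kappa\le K .
\end{equation}

\medskip\noindent{\it Step 2: cancellation.} We claim that
\begin{equation}\label{e.cancel}
\Big|\int_0^xe^{\gamma y}d(y)\,dy\Big|\le K\gamma^{r-1},\qquad1/\gamma\le x\le x_0 .
\end{equation}
Let $n=\lfloor r\rfloor\ge1$. We have $\int_0^\infty y^j\ov F(y)dy=\E C^{j+2}/((j+1)(j+2)\E C)$, and likewise for $D$. So the moment conditions give $\int_0^\infty y^jd(y)dy=0$ for $0\le j<n$. Subtract from the integral in \eqref{e.cancel} the vanishing integral of $d(y)\sum_{j<n}(\gamma y)^j/j!$ over $[0,\infty)$. By \eqref{e.x0}, $e^{\gamma y}|d(y)|\le K(1+y)^{-r}$ for $y\le x_0$. Hence the left side of \eqref{e.cancel} is at most
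\[
K\int_0^{1/\gamma}(\gamma y)^ny^{-r}dy+K\int_{1/\gamma}^\infty(\gamma y)^{n-1}y^{-r}dy\le K\gamma^{r-1},
\]
where we used $n<r<n+1$.

\medskip\noindent{\it Step 3: a lower bound for $\psi$.} We claim that
\begin{equation}\label{e.lower}
\psi(y)\ge e^{-\gamma y}/K,\qquad0\le y\le x_1 .
\end{equation}
Truncating the ladder heights at $1/\gamma$ can only decrease $\psi$. The truncated defective ladder height distribution has moment generating function
\[
m(s)=\int e^{s\min\{x,1/\gamma\}}\Lambda(dx)=\rho+s\int_0^{1/\gamma}e^{sx}\ov\Lambda(x)\,dx .
\]
Now $\ov\Lambda=\ov\Gamma+bd$ and $\rho+\gamma\int_0^\infty e^{\gamma x}\ov\Gamma(x)dx=1$. So Lemma~\ref{l.PH} and \eqref{e.cancel} give
\[
|m(\gamma)-1|\le K\gamma e^{-\tau/\gamma}+K\gamma^r\le K\gamma^r .
\]
For $s\ge0$ we have $m'(s)\ge\int\min\{x,1\}\Lambda(dx)\ge1/K$. The positive root $\gamma'$ of $m(s)=1$ therefore satisfies $\gamma'\le\gamma+K\gamma^r$. Overshoots in the truncated model are at most $1/\gamma$, so exponential tilting by $\gamma'$ gives $\psi(y)\ge e^{-\gamma'(y+1/\gamma)}$. Since $\gamma^rx_1\le K$ by \eqref{e.J}, this proves \eqref{e.lower}.

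\medskip\noindent{\it Step 4: a bound for $Z$.} Let $e_\gamma(x)=e^{-\gamma x}$, and define
\[
h(x)=e^{-\gamma x}\big(\gamma^{r-1}+(1+x)^{1-r}\big),\qquad k=h+\gamma\,h*h .
\]
We claim that
\begin{equation}\label{e.Z}
|Z|\le K(Jw+k*w).
\end{equation}
Put $\chi=e_\gamma*d$ and $\phi=d-\gamma\chi$. Since $d(0)=0$, integration by parts gives $e_\gamma*\Delta=-\phi$. With $V(dx)=I(dx)+v(x)dx$, Lemma~\ref{l.PH} then yields
\begin{equation}\label{e.three}
Z=V*V*\Delta*d-2c_0\,V*\phi*d-c_0^2\,\phi*\chi .
\end{equation}
Split $d=d_1+d_2$, where $d_1=d\,1_{[0,x_0]}$. Define $\chi_i=e_\gamma*d_i$ and $\phi_i=d_i-\gamma\chi_i$, and let $w_2=w\,1_{(x_0,\infty)}$. We have
\[
e^{\gamma x}\chi_1(x)=\int_0^{x_0}e^{\gamma y}d(y)\,dy-\int_{\min\{x,x_0\}}^{x_0}e^{\gamma y}d(y)\,dy,
\]
so $|\chi_1|\le Kh$ by \eqref{e.cancel} and \eqref{e.x0}. For $x_0\le y\le x$, \eqref{e.x0} and $x_0\ge1/\gamma$ give
\[
w(y)\le w(x)\big(1+\gamma(x-y)\big)^re^{\beta\gamma(x-y)}.
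\]
Since $\beta<1$, we conclude that
\[
|\chi_2|\le Kw_2/\gamma,\qquad|\phi_2|\le Kw_2,\qquad|\phi_1|\le K(w+\gamma h).
\]
By \eqref{e.w}, the first two terms of \eqref{e.three} are therefore bounded by $K(w+\gamma h*w)$.

For the third term, the definitions give $\phi_1*\chi_2=\chi_1*\phi_2$. Hence
\[
\phi*\chi=\chi_1*(\phi_1+2\phi_2)+\phi_2*\chi_2 .
\]
By \eqref{e.w}, $w_2*w_2\le Kx_0^{1-r}w\le K\gamma^{r-1}w$. Using also \eqref{e.J}, we obtain
\[
|\phi*\chi|\le K(h*w+\gamma\,h*h+Jw).
\]
The function $h$ is decreasing and at most $2$. So $h\le Kw$ on $[0,1]$, and $h*w(x)\ge h(x)\int_0^1w(y)dy$ for $x\ge1$. It follows that $h\le K(w+h*w)$, and thus $\gamma\,h*h\le Kk*w$. This proves \eqref{e.Z}.

\medskip\noindent{\it Step 5: conclusion.} The integral $\int_0^{x_1}(1+y)^{1-r}dy$ is bounded if $r>2$, and is at most $Kx_1^{2-r}\le K\gamma^{r-1}x_1$ if $r<2$. So $\int_0^{x_1}e^{\gamma y}h(y)dy\le KJ$. By \eqref{e.J},
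\[
\int_0^{x_1}e^{\gamma y}k(y)\,dy\le KJ+K\gamma J^2\le KJ .
\]
For $y>x_1$, we have $k(y)\le K(1+\gamma y)e^{-\gamma y}\le Kw(y)$. For $y\le\min\{u,x_1\}$, Property~\ref{p.nwu} and \eqref{e.lower} give $\psi(u-y)\le Ke^{\gamma y}\psi(u)$. We split $k$ at $x_1$ and use \eqref{e.w}, \eqref{e.Uw} and \eqref{e.Z} to get
\[
b\,(U*|Z|)(u)\le KJ\psi(u)+K\int_0^{\min\{u,x_1\}}k(y)\psi(u-y)\,dy\le KJ\psi(u).
\]
By \eqref{e.error} and \eqref{e.J}, $\Rm\le KbgJ\le K\epsilon g^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.optimal}]
We keep the notation of \eqref{e.error}. Since $\hat d(s)=-\hat\Delta(s)/s$, that formula gives
\begin{equation}\label{e.LT}
\int_0^\infty e^{-su}\big(\tilde\psi_m(u)-\psi(u)\big)du=b^2g\,\hat U(s)\hat U_0(s)^2\,\frac{\hat\Delta(s)^2}{s},\qquad s>0 .
\end{equation}
As $\psi\le1$, it follows that
\begin{equation}\label{e.LTlower}
\Rm\ge b^2g\,\hat U(s)\hat U_0(s)^2\hat\Delta(s)^2 .
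\end{equation}

(a) Since $F\ne F_D$, we can fix $s>0$ with $\hat\Delta(s)\ne0$. Now use \eqref{e.LTlower} and $\hat U,\hat U_0\ge1$.

(b) Suppose that $\Rm=O(\epsilon^{1+\eta})$, where we may take $\eta\le1$. The measures $U$ and $U_0$ are within $O(\epsilon)$ in total variation of $U_B=\sum_n(\lambda\E B)^nF_B^{*n}$. So $U*Z$ is uniformly within $O(\epsilon)$ of $Z_0=U_B^{*3}*\Delta*d$. Likewise, $\psi(u)\le e^{-\gamma_0u}+K\epsilon$, where $\gamma_0$ is the adjustment coefficient at $\epsilon=0$. By \eqref{e.error}, for all $u$ and all small $\epsilon$,
\[
|Z_0(u)|\le K\epsilon+K\epsilon^{\eta-1}\big(e^{-\gamma_0u}+\epsilon\big).
\]
The left side does not depend on $\epsilon$. Taking $\epsilon=e^{-\gamma_0u}$ shows that $Z_0$ decays exponentially. Therefore
\[
\hat\Delta(s)^2=-s\hat Z_0(s)\big(1-\lambda\E B\,\hat F_B(s)\big)^3
\]
extends analytically to a neighborhood of zero. It is not identically zero, so for small $s>0$ we have $\hat\Delta(s)=s^{j/2}\varphi(s)$, with $j\ge0$ an integer, $\varphi$ analytic at zero and $\varphi(0)\ne0$. All moments of $F$ are finite, so $\hat\Delta$ has one-sided Taylor expansions of every order at zero. This forces $j$ to be even, and $\hat F$ then extends analytically across zero. But the abscissa of convergence of the transform of a positive measure is a singular point \cite[Chapter~II]{Widder}, and for $\hat F$ this abscissa is zero. This is a contradiction.

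(c) Take $s=g$ in \eqref{e.LTlower} and put $y=|\hat\Delta(g)|/g$. As $g\to0$, $y$ tends to $|\E C^2-\E D^2|/(2\E C)\in(0,\infty]$, and $b$ tends to a positive limit. We have
\[
1/\hat U_0(g)=g+\int(1-e^{-gx})\Gamma(dx)\le Kg,\qquad1/\hat U(g)\le g(K+y).
\]
Thus $\Rm\ge b^2y^2/(K(1+y))$, which proves both claims.

(d) The upper bound is Theorem~\ref{t.matched} with $r\uparrow\alpha$ and $\beta\downarrow0$; see Section~\ref{S.examples}. For the lower bound, we need only consider loads at which $\Rm\le1/2$. By \cite[Theorem~8.1.6]{BGT}, the function $\hat F(s)-1+s\E C^e$ is regularly varying at zero with index $\alpha$. Since $\E D^e=\E C^e$, the same is true of $\hat\Delta$.

Fix $\eta>0$ and an integer $n$ with $\eta n\ge2+\eta$. Put $t=g^{1+\eta}$ and $\omega(u)=e^{-tu}(1-e^{-tu})^n\ge0$. For fixed $j\ge1$, both $1/\hat U(jt)$ and $1/\hat U_0(jt)$ equal $g+O(t)$. So \eqref{e.LT} gives
\[
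\int_0^\infty\omega(u)\big(\tilde\psi_m(u)-\psi(u)\big)du=\frac{b^2\hat\Delta(t)^2}{g^2t}\bigg(\sum_{j=0}^n(-1)^j\binom nj(j+1)^{2\alpha-1}+o(1)\bigg).
\]
Up to sign, the sum is an $n$th difference of $x^{2\alpha-1}$. It is nonzero, because $2\alpha-1$ is not an integer and so the $n$th derivative has no zero on $(0,\infty)$. The integral therefore has absolute value $g^{-2}t^{2\alpha-1+o(1)}$.

On the other hand, Lundberg's inequality for $M_0^\circ$ gives
\[
\psi(u)\le2\tilde\psi_m(u)\le Kg^{-1}\big(e^{-\gamma u/3}+\ov F(u/3)\big),\qquad\gamma\asymp g .
\]
From $\omega(u)\le(tu)^n$ we get $\int\omega(u)e^{-\gamma u/3}du\le Kg^{\eta n-1}\le Kt$. From $\omega(u)\le tue^{-tu}$ we get $\int\omega(u)\ov F(u/3)du=O(t^{\alpha'-1})$ for every $\alpha'\in(1,\alpha)$. Hence $\int\omega(u)\psi(u)du\le g^{-1}t^{\alpha-1+o(1)}$. Dividing the two estimates yields
\[
\Rm\ge g^{-1}t^{\alpha+o(1)}=g^{(1+\eta)\alpha-1+o(1)}.
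\]
Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
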